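# Linearization and a complete Morita criterion for module singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahari and Strobl proved that Morita equivalent module singular Riemannian foliations have isometric leaf spaces and isomorphic reduced Poisson algebras. We replace these necessary conditions by a necessary and sufficient one. The proof rests on a structure theorem: every module singular Riemannian foliation is linearized by the normal exponential map. This theorem also settles the realization problem that Nahari and Strobl left open in the smooth category. Finally, we prove a converse of their isometry theorem for complete foliations with closed leaves and abelian isotropy, and show that this converse fails for isotropy $\mathfrak{su}(2)$.

## 1. Introduction

### 1.1. Setting

Manifolds are smooth, Hausdorff and second countable. A *singular foliation* $\mathcal F$ on $M$ is an involutive, locally finitely generated sheaf of $C^\infty$-modules of vector fields. This is equivalent to the compactly supported definition of [AS, NS1]. We write $T_q\mathcal F$ for the tangent space of the leaf through $q$. The *isotropy Lie algebra* at $q$ is $\{X\in\mathcal F:X(q)=0\}/I_q\mathcal F$, where $I_q$ is the ideal of functions vanishing at $q$.

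A Riemannian metric $g$ is *compatible* with $\mathcal F$ if, for local generators $X_a$, there are 1-forms $\omega_a^b$ such that
$$\mathcal L_{X_a}g=\sum_b\big(\omega_a^b\otimes X_b^\flat+X_b^\flat\otimes\omega_a^b\big).\tag{1}$$
By [NS1, Lemma 3.4, Proposition 3.5], this says that $(M,g,\mathcal F)$ is a *module singular Riemannian foliation* (module SRF). The condition originates in [KS]. It implies that the leaves form a *geometric SRF* in Molino's sense: a geodesic orthogonal to one leaf is orthogonal to every leaf it meets [NS1, Proposition 3.7].

A *Hausdorff Morita equivalence* [GZ] is a diagram $e=(M_1\xleftarrow{\pi_1}N\xrightarrow{\pi_2}M_2)$ of surjective submersions with connected fibres such that $\pi_1^{-1}\mathcal F_1=\pi_2^{-1}\mathcal F_2$. It induces a homeomorphism of leaf spaces. If the $M_i$ are Riemannian and some metric on $N$ makes both maps Riemannian submersions, we call $e$ a *Riemannian Morita equivalence*. This is the Morita equivalence of SRFs defined in [NS1].

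The distance between two leaves is the infimum of the total lengths of finite chains of paths joining them, with jumps inside leaves allowed at no cost.

### 1.2. Previous results

Nahari and Strobl proved the following.

* A Riemannian Morita equivalence induces an isometry of leaf spaces [NS1, Theorem 1].
* A Hausdorff Morita equivalence induces an isomorphism of reduced Poisson algebras [NS1, Theorem 3].

They asked whether every geometric SRF has the leaves of a module SRF, and left the smooth case open [NS1, Remark 3.9]. In [NS2] they showed that the octonionic Hopf foliation of $\mathbb R^{16}$ is a counterexample for real analytic modules and the flat metric.

The linearization problem for singular foliations is discussed in [AZ, §4.3]. Zambon [Za] characterized linearizability using Euler-like vector fields and proved that it is Morita invariant. De Melo, Ribeiro dos Santos and Struchiner [MRS] showed that a geometric SRF agrees with its linearization near a closed leaf exactly when its infinitesimal foliation is homogeneous. For Lie groupoids with a suitable metric on composable arrows, del Hoyo and Fernandes proved linearization [dHF1] and Morita invariance of classes of metrics [dHF2]. Condition (1) involves no groupoid, and no homogeneity or properness assumption.

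### 1.3. New results

Let $\mathcal P^k$ be the sheaf of sections of $S^kTM$, regarded as functions on $T^*M$ that are fibrewise homogeneous polynomials of degree $k$. The canonical Poisson bracket satisfies $\{X,Q\}=\mathcal L_XQ$ for vector fields $X$. Put $\mathcal I^k=\mathcal F\cdot\mathcal P^{k-1}$ and $\mathcal I^0=0$, and write $\equiv$ for congruence modulo $\mathcal I^k$.

Call $Q$ *invariant* if $\mathcal L_XQ\equiv0$ for all local sections $X$ of $\mathcal F$, and set
$$\mathcal A^k(\mathcal F)=\{Q\in\mathcal P^k(M)\text{ invariant}\}/\mathcal I^k(M).$$
Then $\mathcal A=\bigoplus_k\mathcal A^k$ is a graded Poisson subalgebra of the reduced Poisson algebra of [NS1].

A metric $g$ is compatible if and only if $g^{-1}$ is invariant [NS1, Lemma 3.3]. Let $\operatorname{Met}(\mathcal F)\subset\mathcal A^2(\mathcal F)$ be the set of classes $[g^{-1}]$ of compatible metrics. The class $[g^{-1}]$ is twice the reduced Hamiltonian.

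A Hausdorff Morita equivalence $e$ induces a graded Poisson isomorphism $\Theta_e:\mathcal A(\mathcal F_1)\to\mathcal A(\mathcal F_2)$. It is the restriction of the isomorphism of [NS1, Theorem 3], and we construct it directly in Section 2.

**Theorem A (Morita criterion).** *Let $e$ be a Hausdorff Morita equivalence between $(M_1,\mathcal F_1)$ and $(M_2,\mathcal F_2)$.*

1. *$\Theta_e$ restricts to a bijection $\operatorname{Met}(\mathcal F_1)\to\operatorname{Met}(\mathcal F_2)$. In particular, the existence of a compatible metric is a Hausdorff Morita invariant.*
2. *If $g_1,g_2$ are compatible and $\Theta_e[g_1^{-1}]=[g_2^{-1}]$, then there is a Riemannian Morita equivalence inducing the same map of leaf spaces as $e$.*

*Two module SRFs are Riemannian Morita equivalent if and only if $\Theta_e[g_1^{-1}]=[g_2^{-1}]$ for some Hausdorff Morita equivalence $e$.*

No completeness, compactness or closedness of leaves is assumed.

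Let $S$ be an embedded submanifold to which all sections of $\mathcal F$ are tangent, such as an embedded leaf. Each local section $X$ has a linearization $X^{\rm lin}$ on the normal bundle $\nu S$, and these generate a sheaf $\mathcal F^{\rm lin}$. For a Lie algebra $\mathfrak h$ of linear vector fields, let $\mathcal F_{\mathfrak h}$ be the singular foliation it generates.

**Theorem B (structure).**

1. *Let $(M,g,\mathcal F)$ be a module SRF and let $S$ be as above. Let $O\subset\nu S$ be a fibrewise star-shaped open neighbourhood of the zero section on which $\exp$ is an open embedding. Then $\exp^{-1}\mathcal F=\mathcal F^{\rm lin}|_O$, and every $X^{\rm lin}$ preserves the fibre norm.*
2. *A metric $g$ is compatible with a singular foliation $\mathcal F$ if and only if each point $q$ is the centre of a chart $D\times B$ of the following kind. The factors are balls about $0$ in $\mathbb R^k$ and in a Euclidean space $V$. The foliation is generated by the coordinate fields $\partial_{u_i}$ of $D$ and a Lie subalgebra $\mathfrak h\subset\mathfrak{so}(V)$. Finally, $g^{-1}\equiv(du^2+\bar g)^{-1}$ for an $\mathfrak h$-invariant metric $\bar g$ on $B$. In such a chart, $\mathfrak h$ is the isotropy Lie algebra at $q$.*
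3. *Let $M$ be compact and let all leaves of $\mathcal F$ be closed and embedded. Then $\mathcal F$ admits a compatible metric if and only if each leaf has a tubular neighbourhood in which $\mathcal F$ is generated by linear vector fields preserving a fibre metric.*

Theorems A and B(2) together show that every module SRF is locally Riemannian Morita equivalent to the foliation of an isometric Lie group action.

**Corollary C (the realization problem).** *Consider a geometric SRF of a Euclidean space $V$ having $\{0\}$ as a leaf. Near $0$ it has the leaves of a smooth module SRF, for some metric, if and only if it is the orbit decomposition of a connected Lie subgroup of $SO(V)$. In particular, no smooth module SRF, for any metric, has the leaves of the octonionic Hopf foliation.*

**Theorem D (converse of the isometry theorem).**

1. *Let $(M_i,g_i,\mathcal F_i)$, $i=1,2$, be connected complete module SRFs with closed embedded leaves and abelian isotropy Lie algebras. They are Riemannian Morita equivalent if and only if some Hausdorff Morita equivalence induces an isometry of their leaf spaces.*
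2. *Let $\mathcal F$ be generated by the standard action of $SU(2)$ on $\mathbb R^4$. There is a two-parameter family of complete compatible metrics that induce the same distance on the leaf space and are pairwise not Riemannian Morita equivalent.*

The examples in D(2) have the same metric leaf space and the same reduced Poisson algebra. Thus the criterion of Theorem A is strictly finer than the two invariants of [NS1] taken together.

## 2. Invariant tensors

We use three elementary observations.

* If $X_1,\dots,X_m$ generate $\mathcal F$ on $U$, a partition of unity writes every element of $\mathcal I^k(U)$ as $\sum W_aX_a$ with $W_a\in\mathcal P^{k-1}(U)$.
* If $Q\in\mathcal P^k(U)$ equals $\sum u_aX_a$ with $u_a\in C^\infty(T^*U)$, then $Q\equiv0$. Indeed, take the Taylor term of degree $k$ along the zero section.
* Invariance can be checked on generators, because $\{uX,Q\}=u\{X,Q\}+X\{u,Q\}$.

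The first assertion of the next lemma is standard; compare [AS, Proposition 1.6].

**Lemma 2.1.** *If $[Z,\mathcal F]\subset\mathcal F$, the flow $\phi_t$ of $Z$ preserves $\mathcal F$ wherever it is defined. If $Z\in\mathcal F$ and $Q$ is invariant, then $\phi_t^*Q\equiv Q$.*

*Proof.* By composing flows, it suffices to work locally and for small $t$. Write $[Z,X_a]=\sum_b c_a^bX_b$. Then
$$\tfrac{d}{dt}\phi_t^*X_a=\sum_b(c_a^b\circ\phi_t)\,\phi_t^*X_b .\tag{2}$$
Hence $\phi_t^*X_a=\sum_b\psi_a^b(t,\cdot)X_b$, where $\psi$ is the smooth invertible fundamental matrix of (2). This proves the first assertion. If $\mathcal L_ZQ=\sum W_aX_a$, then
$$\phi_t^*Q-Q=\sum_{a,b}\Big(\int_0^t\psi_a^b(\tau,\cdot)\,\phi_\tau^*W_a\,d\tau\Big)X_b\equiv0.\qquad\square$$

We need one result from analysis.

**Malgrange's theorem** [Ma, Chapter VI, §1]. *Let $\Omega\subset\mathbb R^n$ be open, and let $J\subset C^\infty(\Omega)$ be an ideal generated by finitely many real analytic functions. Then $J$ is closed in the $C^\infty$ topology. A function belongs to $J$ if and only if, at each point, its Taylor series belongs to the formal ideal with the same generators.*

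**Lemma 2.2 (averaging).** *Let $H\subset SO(V)$ be a connected Lie subgroup with Lie algebra $\mathfrak h$ and closure $\overline H$. Let $B$ be $V$ or a ball about $0$. If $Q\in\mathcal P^k(B)$ is invariant for $\mathcal F_{\mathfrak h}$, then $Q\equiv\int_{\overline H}\gamma^*Q\,d\gamma$, with normalized Haar measure.*

*Proof.* By Lemma 2.1, $\gamma^*Q-Q\in\mathcal I^k(B)$ for $\gamma\in H$. The generators of $\mathcal F_{\mathfrak h}$ are polynomials on $T^*B$. Malgrange's theorem and the second observation above show that $\mathcal I^k(B)$ is closed in $\mathcal P^k(B)$. It therefore contains $\gamma^*Q-Q$ for all $\gamma\in\overline H$, and also the integral of these tensors. $\square$

Let $\pi:N\to M$ be a submersion. We say that $P\in\mathcal P^k(N)$ *lifts* $Q\in\mathcal P^k(M)$ if $S^kd\pi(P)=Q\circ\pi$. Lifts exist, by choosing a horizontal distribution, and a positive definite $Q\in\mathcal P^2(M)$ has a positive definite lift. The map $\pi:(N,h)\to(M,g)$ is a Riemannian submersion exactly when $h^{-1}$ lifts $g^{-1}$.

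**Lemma 2.3 (descent).** *Let $\pi:N\to M$ be a surjective submersion with connected fibres, and put $\mathcal G=\pi^{-1}\mathcal F$. A lift $P$ of $Q$ is invariant if and only if $Q$ is. The rule $[Q]\mapsto[P]$ defines a graded Poisson isomorphism $\pi^!:\mathcal A(\mathcal F)\to\mathcal A(\mathcal G)$, which maps $\operatorname{Met}(\mathcal F)$ onto $\operatorname{Met}(\mathcal G)$.*

*Proof.* Work in product charts $U\times D$ with $\pi(x,y)=x$, where $D$ is a ball about $0$ and $\mathcal F|_U$ has generators $X_a$. There $\mathcal G$ is generated by the $X_a$ and the $\partial_{y_j}$.

For a tensor $P$, let $P_y\in\mathcal P^k(U)$ be obtained by fixing $y$ and deleting all terms containing some $\partial_{y_j}$. Then
$$P\equiv0\iff P_y=\sum_aW_{a,y}X_a\ \text{ with }W_{a,y}\text{ smooth in }(x,y).\tag{3}$$
Moreover, $(\mathcal L_{X_a}P)_y=\mathcal L_{X_a}P_y$ and $(\mathcal L_{\partial_{y_j}}P)_y=\partial_{y_j}P_y$.

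The tensor $P$ lifts $Q$ exactly when $P_y=Q$ for all $y$. The first assertion follows, and $\pi^!$ is well defined and injective. Products of lifts are lifts. So are brackets of lifts, since the $\partial_{y_j}$ Poisson commute with each other and with tensors on $U$. Thus $\pi^!$ is a Poisson homomorphism.

Now let $P$ be any invariant tensor on $N$. In a product chart, $P_0$ is invariant. Apply (3) to $\mathcal L_{\partial_{y_j}}P$ and integrate along the segment from $0$ to $y$. This gives
$$P_y=P_0+\sum_aW_{a,y}X_a,\qquad W_{a,y}\text{ smooth in }(x,y).\tag{4}$$
For a local section $\sigma$ of $\pi$, put $P_\sigma=S^kd\pi(P\circ\sigma)$. If $\sigma(x)$ lies in the chart, then (4) gives $P_\sigma\equiv P_0$ near $x$. So the germ of $P_\sigma$ at $x$, modulo $\mathcal I^k$, depends only on $\sigma(x)$ and is locally constant as $\sigma(x)$ varies in the fibre. The fibre is connected, so this germ is independent of $\sigma$.

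Choose local sections $\sigma_i$ whose domains cover $M$, and a subordinate partition of unity $\rho_i$. Then $Q=\sum\rho_iP_{\sigma_i}$ is congruent to $P_0$ for every product chart. Hence $Q$ is invariant, and $\pi^![Q]=[P]$ by (3) and (4). If $k=2$ and $P$ is positive definite, so are the $P_{\sigma_i}$ and $Q$. $\square$

We define $\Theta_e=(\pi_2^!)^{-1}\pi_1^!$. Lemma 2.3 proves **Theorem A(1)**. The isomorphism used in [NS1] sends tensors to their horizontal lifts [NS1, Lemma 6.6], so it agrees with $\pi^!$ on $\mathcal A$.

## 3. Linearization

### Proof of Theorem B(1)

Linearization by means of an Euler-like vector field is a known method; see [BLM, Za]. The new ingredient is identity (5) below, which we derive from (1).

Identify $O$ with its image under $\exp$. Let $m_t(v)=tv$, let $E$ be the Euler vector field, and let $f(v)=\frac12|v|^2$. The Gauss lemma for the normal exponential map says that $E^\flat=df$.

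*Step 1: the sections of $\mathcal F$ annihilate $f$.* Along a geodesic $\gamma$, put $z_a=g(\dot\gamma,X_a)$ for local generators $X_a$. By (1),
$$\dot z_a=\tfrac12(\mathcal L_{X_a}g)(\dot\gamma,\dot\gamma)=\sum_b\omega_a^b(\dot\gamma)\,z_b .$$
So the set of times at which $\dot\gamma$ is orthogonal to $\mathcal F$ is open and closed. Radial geodesics start orthogonally to $S$, hence to $\mathcal F$. Therefore $Xf=g(E,X)=0$ on $O$ for every local section $X$.

*Step 2: the bracket with $E$.* By Step 1 and (1),
$$0=\mathcal L_{X_a}df=\mathcal L_{X_a}(\iota_Eg)=[X_a,E]^\flat+\sum_b\omega_a^b(E)X_b^\flat .$$
Thus, wherever the generators are defined in $O$,
$$[E,X_a]=\sum_b\omega_a^b(E)\,X_b .\tag{5}$$
The coefficients $\omega_a^b(E)$ vanish on $S$, because $E$ does.

*Step 3: integration.* Take generators on a fibrewise star-shaped neighbourhood $O'\subset O$ of a point of $S$. In bundle coordinates, a field tangent to $S$ has the form $X=\alpha(u,v)\partial_u+\beta(u,v)\partial_v$ with $\beta(u,0)=0$. Hence
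$$m_t^*X=\alpha(u,tv)\partial_u+t^{-1}\beta(u,tv)\partial_v$$
extends smoothly to $t=0$, with value $X^{\rm lin}$. By (5),
$$\tfrac d{dt}m_t^*X_a=t^{-1}m_t^*[E,X_a]=\sum_b c_a^b(t,\cdot)\,m_t^*X_b,\qquad c_a^b(t,v)=t^{-1}\,\omega_a^b(E)(tv).$$
Since $\omega_a^b(E)$ vanishes on $S$, the functions $c_a^b$ are smooth on all of $[0,1]\times O'$. Solving this linear equation from $t=0$ to $t=1$ gives
$$X_a=\sum_b\psi_a^b\,X_b^{\rm lin}$$
with $\psi$ smooth and invertible on $O'$.

The $X_a^{\rm lin}$ generate $\mathcal F^{\rm lin}$ on $O'$, because $(\sum u_aX_a)^{\rm lin}=\sum(u_a|_S)X_a^{\rm lin}$. So $\mathcal F=\mathcal F^{\rm lin}$ near $S$. Both sheaves are preserved by $m_t$ for $0<t\le1$; for $\mathcal F$ this follows from (5) and Lemma 2.1. Hence they agree on all of $O$.

Finally, $m_t^*f=t^2f$ and $Xf=0$ give $(m_t^*X)f=0$. Letting $t\to0$ gives $X^{\rm lin}f=0$. $\square$

### Proof of Theorem B(2)

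In a chart of the stated kind, the generators are Killing fields of $du^2+\bar g$. So $g^{-1}$ is invariant there. This proves the "if" direction.

Conversely, let $g$ be compatible. By the splitting theorem [AS, Proposition 1.12], $q$ has a neighbourhood $D\times T$ on which $\mathcal F$ is the pullback of a singular foliation $\mathcal F_T$ on $T$ whose sections vanish at the image $o$ of $q$. By Lemma 2.3, the class $[g^{-1}]$ descends to the class of a compatible metric $g_T$ on $T$.

Apply B(1) to $S=\{o\}\subset T$. On a small ball $B\subset V=T_oT$, normal coordinates identify $\mathcal F_T$ with $\mathcal F_{\mathfrak h}$, where
$$\mathfrak h=\{X^{\rm lin}:X\in\mathcal F_T\}\subset\mathfrak{so}(V).$$
By Lemma 2.2, $g_T^{-1}$ is congruent to its $\overline H$-average. This average is positive definite, and we call it $\bar g^{-1}$. Since $(du^2+\bar g)^{-1}$ lifts $\bar g^{-1}$, it is congruent to $g^{-1}$.

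In this chart $\mathfrak h$ spans the isotropy Lie algebra at $q$. It injects into that algebra, because the $V$-component of an element of $I_q\mathcal F$ vanishes to second order at $q$. $\square$

### Proof of Theorem B(3)

Necessity is B(1). For sufficiency, take a tubular neighbourhood of a leaf $L$ as in the statement. Let $Q^{\rm vert}$ be the inverse of the fibre metric, viewed as a vertical symmetric bivector. The flows of the linear generators preserve $Q^{\rm vert}$ and $|v|^2$.

Choose a cutoff $\chi\ge0$ with small support and $\chi(0)>0$. Since $L$ is compact, $Q_L=\chi(|v|^2)Q^{\rm vert}$ extends by zero to an invariant positive semidefinite tensor on $M$. Near $L$, the vertical space and $T_x\mathcal F$ together span $T_xM$. So there $Q_L$ is positive definite on the annihilator of $T_x\mathcal F$.

Finitely many such neighbourhoods, of leaves $L_i$, cover $M$. By compactness, $\mathcal F$ has finitely many global generators $X_a$. Then $\sum_iQ_{L_i}+\sum_aX_a^2$ is invariant and positive definite, and its inverse is a compatible metric. $\square$

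### Proof of Corollary C

The orbits of a connected Lie subgroup of $SO(V)$ are the leaves of $\mathcal F_{\mathfrak h}$, which is compatible with the flat metric.

Conversely, let $T_v\subset V$ be the tangent space at $v$ of the given leaf through $v$. Then $T_v\perp v$, since rays from the origin are orthogonal to the leaves. Also $T_{tv}=T_v$ for $t>0$, by Molino's homothety lemma [Mo, Lemma 6.2].

Suppose that a module SRF has these leaves near $0$. Let $\phi$ be its exponential map at $0$, so that $\phi(0)=0$ and $d\phi_0=\mathrm{id}$. By B(1), there is a Lie algebra $\mathfrak h\subset\mathfrak{gl}(V)$ with $d\phi_v(\mathfrak hv)=T_{\phi(v)}$ for small $v$. The maps $\phi_t(v)=t^{-1}\phi(tv)$ then satisfy
$$(d\phi_t)_v(\mathfrak hv)=T_{\phi_t(v)} .$$
As $t\to0^+$, both $\phi_t$ and $\phi_t^{-1}$ converge smoothly to the identity on compact sets.

Fix $v\in V$. If $X$ is a vector field tangent to the given leaves, then $(\phi_t^*X)(v)\in\mathfrak hv$, and in the limit $X(v)\in\mathfrak hv$. Thus $T_v\subset\mathfrak hv$. If $\xi\in\mathfrak h$, then $((\phi_t)_*\xi)(v)\in T_v$, and in the limit $\xi v\in T_v$.

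So $T_v=\mathfrak hv$ for every $v$. Since $T_v\perp v$, we have $\mathfrak h\subset\mathfrak{so}(V)$. The leaves are therefore the orbits of the corresponding connected group.

The octonionic Hopf foliation has leaves of dimension $7$, and no nonzero linear vector field is tangent to it [NS2, Lemma 4.19]. So it is not such an orbit decomposition. $\square$

## 4. The Morita criterion

The first lemma also shows that the finite generation hypothesis in [NS1, Theorem 3.6(i)] is automatic.

**Lemma 4.1.** *A singular foliation admitting a compatible metric is generated by finitely many global vector fields, all of whose real linear combinations are complete.*

*Proof.* Let $n$ be the dimension of the manifold. By B(2), there is an open cover on each member of which $n^2$ vector fields generate. Since the covering dimension is $n$, this cover has an open refinement consisting of $n+1$ families of pairwise disjoint sets. On the union $U_j$ of the $j$-th family, $n^2$ fields still generate.

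Multiplying these fields by a partition of unity subordinate to $U_0,\dots,U_n$ gives finitely many global generators. Multiply each by a positive function so that it becomes bounded for a fixed complete metric. Every real linear combination is then bounded, hence complete. $\square$

**Lemma 4.2.** *Let $K_1,K_2$ be subspaces of a finite-dimensional real vector space $T$. Suppose that $P\in S^2T$ is positive definite on each of the annihilators $K_1^\circ,K_2^\circ\subset T^*$. Then $P+C$ is positive definite for some $C$ in the span $K_1K_2$ of the products $k_1k_2$, $k_i\in K_i$.*

*Proof.* Put $U_0=K_1^\circ\cap K_2^\circ$. Since $P$ is positive definite on $U_0$, the $P$-orthogonal space $U'$ of $U_0$ is a complement to it. Put $U_i=K_i^\circ\cap U'$ for $i=1,2$. Then $K_i^\circ=U_0\oplus U_i$ and $U_1\cap U_2=0$. Choose $U_3$ with $U'=U_1\oplus U_2\oplus U_3$.

Let $P'$ make the four summands orthogonal, agree with $P$ on each of $U_0,U_1,U_2$, and be positive definite on $U_3$. Then $P'$ is positive definite. In the dual decomposition of $T$ we have $K_1=U_2^*\oplus U_3^*$ and $K_2=U_1^*\oplus U_3^*$. Hence
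$$P'-P\in U_1^*U_2^*+U_1^*U_3^*+U_2^*U_3^*+U_3^*U_3^*=K_1K_2.\qquad\square$$

**Proposition 4.3.** *Let $h_1,h_2$ be metrics compatible with a singular foliation $\mathcal G$ on $N$, with $h_1^{-1}\equiv h_2^{-1}$. There is a Riemannian Morita equivalence*
$$(N,h_1,\mathcal G)\xleftarrow{\ \mathsf s\ }W\xrightarrow{\ \mathsf t\ }(N,h_2,\mathcal G)$$
*such that $\mathsf s(w)$ and $\mathsf t(w)$ lie in the same leaf for every $w$.*

*Proof.* We construct a metric on a global version of the path-holonomy bisubmersion of [AS, Proposition 2.10].

*Step 1: the two submersions.* Choose generators $X_1,\dots,X_m$ as in Lemma 4.1. Let $\mathsf s:N\times\mathbb R^m\to N$ be the projection. The foliation $\widetilde{\mathcal G}=\mathsf s^{-1}\mathcal G$ is generated by the $X_a$ and the $\partial_a=\partial/\partial\lambda_a$.

The section $Z=\sum\lambda_aX_a$ of $\widetilde{\mathcal G}$ is complete. Write its flow as $\Psi_\tau(x,\lambda)=(\phi^\lambda_\tau(x),\lambda)$, and put $\mathsf t=\mathsf s\circ\Psi_1$. Then $\mathsf t$ is a submersion, and $\mathsf t^{-1}\mathcal G=\widetilde{\mathcal G}$ by Lemma 2.1. The points $\mathsf s(w)$ and $\mathsf t(w)$ lie in the same leaf.

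Let $K_{\mathsf s}=\ker d\mathsf s$ and $K_{\mathsf t}=\ker d\mathsf t$. These bundles are framed by the $\partial_a$ and the $\Psi_1^*\partial_a$, respectively. Since $[Z,\partial_a]=-X_a$,
$$\partial_a-\Psi_1^*\partial_a=\int_0^1\Psi_\tau^*X_a\,d\tau .$$
We can write $[Z,X_a]=\sum_c\lambda_c[X_c,X_a]=\sum_bc_a^bX_b$ with $c_a^b=0$ at $\lambda=0$. By equation (2), the integral equals $\sum_b\mu_a^bX_b$ for a smooth matrix $\mu$ that is the identity at $\lambda=0$. Inverting $\mu$ shows that
$$\widetilde{\mathcal G}=\Gamma(K_{\mathsf s})+\Gamma(K_{\mathsf t})\quad\text{near }N\times\{0\}.\tag{6}$$

*Step 2: a common lift.* Let $P_i$ be an $\mathsf s$-lift of $h_i^{-1}$. By Lemma 2.3, $P_1$ and $P_2$ are invariant and congruent. The tensor $P_2'=\Psi_1^*P_2$ is a $\mathsf t$-lift of $h_2^{-1}$, and Lemma 2.1 gives $P_2'\equiv P_2\equiv P_1$.

Near a point $w\in N\times\{0\}$, equation (6) lets us write
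$$P_1-P_2'=R_{\mathsf s}-R_{\mathsf t},\qquad R_{\mathsf s}\in\Gamma(K_{\mathsf s})\,\mathcal P^1,\quad R_{\mathsf t}\in\Gamma(K_{\mathsf t})\,\mathcal P^1 .$$
Then $P=P_1-R_{\mathsf s}=P_2'-R_{\mathsf t}$ is both an $\mathsf s$-lift of $h_1^{-1}$ and a $\mathsf t$-lift of $h_2^{-1}$.

*Step 3: positivity.* Being such a common lift, $P(w)$ is positive definite on $K_{\mathsf s}^\circ$ and on $K_{\mathsf t}^\circ$. Take $C$ from Lemma 4.2 and extend it locally as a sum of products of sections of $K_{\mathsf s}$ with sections of $K_{\mathsf t}$. This extension projects to zero under both maps. So $P+C$ is a common lift that is positive definite near $w$.

Positive definite common lifts form a convex set at each point. A partition of unity therefore gives one on an open neighbourhood $W_0$ of $N\times\{0\}$. Its inverse is a metric on $W_0$ for which both maps are Riemannian submersions.

*Step 4: connected fibres.* Put
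$$W=\big\{(x,\lambda):\ (\phi^\lambda_a(x),(b-a)\lambda)\in W_0\ \text{ for all }a,b\in[0,1]\big\}.$$
This set is open, by compactness of $[0,1]^2$, and $N\times\{0\}\subset W\subset W_0$. Both maps are surjective on $W$. The $\mathsf s$-fibres of $W$ are star-shaped, because $\phi^{c\lambda}_a=\phi^\lambda_{ca}$.

The involution $\iota(x,\lambda)=(\phi_1^\lambda(x),-\lambda)$ preserves $W$, as one sees by replacing $(a,b)$ with $(1-a,1-b)$. Since $\mathsf t=\mathsf s\circ\iota$, the $\mathsf t$-fibres of $W$ are connected too. $\square$

### End of the proof of Theorem A

Suppose that $\Theta_e[g_1^{-1}]=[g_2^{-1}]$, and let $\mathcal G$ be the common pullback foliation on $N$. For $i=1,2$, choose a metric $h_i$ on $N$ making $\pi_i$ a Riemannian submersion. By Lemma 2.3, both metrics are compatible with $\mathcal G$, and the hypothesis says that $h_1^{-1}\equiv h_2^{-1}$.

Take $W$ from Proposition 4.3. Composites of surjective Riemannian submersions with connected fibres are again of this kind. Thus
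$$M_1\xleftarrow{\ \pi_1\circ\mathsf s\ }W\xrightarrow{\ \pi_2\circ\mathsf t\ }M_2$$
is a Riemannian Morita equivalence. It induces the same map of leaf spaces as $e$. This proves A(2).

Conversely, suppose that $e$ is a Riemannian Morita equivalence, with metric $h$ on $N$. Then $h^{-1}$ lifts both $g_1^{-1}$ and $g_2^{-1}$, so $\Theta_e[g_1^{-1}]=[g_2^{-1}]$. $\square$

## 5. What the leaf space detects

The distance on the leaf space sees $g^{-1}$ only on the conormal spaces of the leaves. So we must decide whether a tensor vanishing on these spaces lies in $\mathcal I^2$. The analogous comparison between moment map ideals and vanishing ideals, for compact groups, goes back to Arms, Gotay and Jennings [AGJ]. We prove the statements we need directly.

**Lemma 5.1.** *Let $\mathcal G$ be a singular foliation on $N$ with a compatible metric and abelian isotropy Lie algebras. If $Q\in\mathcal P^2(N)$ vanishes on $(T_q\mathcal G)^\circ$ for every $q$, then $Q\equiv0$.*

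*Proof.* Take a chart as in B(2). Since $\mathfrak h$ is abelian, we may write $V=\mathbb R^l\times(\mathbb R^2)^m$ so that $\mathfrak h$ consists of linear combinations of the rotations
$$\ell_j=x_j\eta_j-y_j\xi_j .$$
Here $\xi_j,\eta_j$ are the momenta conjugate to $x_j,y_j$. Let $R$ be the polynomial ring of $T^*(\mathbb R^k\times V)$. Let $J\subset R$ be generated by the momenta $p_i$ of $\mathbb R^k$ and by $\mathfrak h$. The real zero set $\Sigma$ of $J$ is the union of the conormal spaces of the linear model.

*Claim: every polynomial vanishing on $\Sigma$ belongs to $J$.*

The ring $\mathbb R[x,y,\xi,\eta]$ is free over $\mathbb R[x,\ell]$, where $\ell=x\eta-y\xi$, with basis the monomials $y^a\xi^b\eta^c$ with $ab=0$. Indeed, for a monomial order with $y\xi>x\eta$, the leading monomials of the products $x^i\ell^jy^a\xi^b\eta^c$ run exactly once through all monomials.

Hence $R$ is free over the polynomial ring $R_0=\mathbb R[p_i,x_j,\ell_j]$. We have $J=J_0R$, where $J_0\subset R_0$ is generated by linear forms in the $p_i$ and $\ell_j$. So $R/J$ is free over the domain $R_0/J_0$, and $\Delta=\prod_jx_j$ is not a zero divisor in $R/J$.

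In $R[\Delta^{-1}]$ we may use $\ell_j$ as a variable in place of $\eta_j$. In these variables $J$ generates the ideal of a linear subspace. A polynomial vanishing on $\Sigma\cap\{\Delta\ne0\}$ therefore lies in $JR[\Delta^{-1}]$. Since $\Delta$ is not a zero divisor modulo $J$, it lies in $J$. This proves the claim.

The set $\Sigma$ is invariant under dilation of the base coordinates with the momenta fixed. So each homogeneous term of the Taylor series of $Q$ in the base coordinates vanishes on $\Sigma$, and lies in $J$. The generators of $J$ are bihomogeneous in base coordinates and momenta. It follows that the Taylor series of $Q$ at the centre of the chart is a combination of the generators of $\mathcal G$, with formal vector fields as coefficients.

This last property is independent of the chart and of the generators. Since every point is the centre of such a chart, it holds at every point of $N$.

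Now fix one chart $U$ as in B(2). At every point of $T^*U$, the Taylor series of $Q$ lies in the formal ideal generated by the polynomial generators of $\mathcal G|_U$. By Malgrange's theorem, $Q$ lies in the ideal they generate in $C^\infty(T^*U)$. Thus $Q\equiv0$ on $U$. $\square$

### Proof of Theorem D(1)

One direction is [NS1, Theorem 1].

For the other, we first recall why $\delta=\operatorname{dist}(L,\cdot)$ is constant on leaves, when $L$ is a closed embedded leaf of a complete module SRF. Let $c$ be an integral curve, outside $L$, of a section of the foliation. A shortest geodesic from $L$ to $c(t_0)$ is orthogonal to $L$, hence to $\dot c(t_0)$. The first variation formula gives
$$\delta(c(t))\le\delta(c(t_0))+o(|t-t_0|).$$
So the locally Lipschitz function $\delta\circ c$ has derivative zero wherever it is differentiable, and is constant.

As $\delta$ is also 1-Lipschitz, every chain of paths from $L$ to the leaf through $x$ has length at least $\delta(x)$. Thus $\delta(x)$ is the distance between these two leaves.

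Now let $e$ induce an isometry of leaf spaces, and let $\mathcal G$ be the common pullback foliation on $N$. Choose metrics $h_i$ on $N$ making $\pi_i$ a Riemannian submersion. Fix $q\in N$, let $L_i$ be the leaf through $\pi_i(q)$, and put $\delta_i=\operatorname{dist}_{g_i}(L_i,\cdot)$. The isometry gives
$$\delta_1\circ\pi_1=\delta_2\circ\pi_2 .$$

The function $\frac12\delta_i^2$ is smooth near $L_i$ and critical along $L_i$. Its Hessian there is the quotient inner product on $TM_i/TL_i$. Hence the Hessian of $\frac12\delta_i^2\circ\pi_i$ at $q$ is the inner product induced by $h_i$ on $T_qN/T_q\mathcal G$. These two inner products therefore agree. Dually, $h_1^{-1}-h_2^{-1}$ vanishes on $(T_q\mathcal G)^\circ$.

The isotropy Lie algebras of $\mathcal G$ are those of $\mathcal F_1$ [GZ, Proposition 2.5], so they are abelian. Lemma 5.1 gives $h_1^{-1}\equiv h_2^{-1}$, that is, $\Theta_e[g_1^{-1}]=[g_2^{-1}]$. Theorem A completes the proof. $\square$

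### Proof of Theorem D(2)

Identify $\mathbb R^4$ with the quaternions $\mathbb H$, with flat metric $g_0$. For $v\in\operatorname{Im}\mathbb H$, put
$$X_v(x)=vx,\qquad Y_v(x)=xv .$$
The foliation $\mathcal F$ is generated by the $X_v$. Let $e_1,e_2,e_3$ be the standard imaginary units, and write $X_i=X_{e_i}$ and $Y_i=Y_{e_i}$. Let $E$ be the Euler field, $r=|x|$, and $f=r^2/2$.

For a real symmetric $3\times3$ matrix $A$, put $A(Y)=\sum A_{ij}Y_iY_j$. For positive semidefinite $A$, define a metric by
$$g_A^{-1}=g_0^{-1}+A(Y).$$
The $X_v$ commute with the $Y_i$. So they are Killing fields of $g_A$, and $g_A$ is compatible.

Since $Y_ir=0$, the $g_A$-gradient of $r$ away from $0$ is $\partial_r$, and it has length one. Thus $r$ is proper and 1-Lipschitz, and radial segments have their Euclidean length. It follows that $g_A$ is complete and that $r$ identifies its leaf space isometrically with $[0,\infty)$.

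Theorem D(2) is now a consequence of the following classification.

**Proposition 5.2.** *The module SRFs $(\mathbb H,g_A,\mathcal F)$ and $(\mathbb H,g_{A'},\mathcal F)$ are Riemannian Morita equivalent if and only if the traceless parts of $A$ and $A'$ have the same eigenvalues, with multiplicity.*

*Proof.* *Step 1: for a real symmetric matrix $C$, we have $C(Y)\equiv0$ if and only if $C$ is scalar.*

Scalar matrices give zero, since $\sum Y_i^2=r^2g_0^{-1}-E^2=\sum X_i^2$.

Conversely, suppose that $C(Y)=\sum W_aX_a$. Taking the quadratic Taylor term at $0$, we may assume that the $W_a$ are linear. The identity is then polynomial, so it holds after complexification. Identify covectors with quaternions $p$ through the pairing $\operatorname{Re}(p\,\cdot)$. Then
$$X_v=\operatorname{Re}(v\,xp),\qquad Y_v=\operatorname{Re}(px\,v).$$
We have $\mathbb H\otimes\mathbb C\cong M_2(\mathbb C)$, and $\operatorname{Re}$ extends complex linearly to $\frac12\operatorname{tr}$.

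Let $0\ne z\in\mathbb C^3$ satisfy $\sum z_i^2=0$. Then $x=\sum z_ie_i$ is a nonzero matrix of square zero. Let $p$ be a projection onto $\operatorname{im}x=\ker x$. Then $xp=0$ and $px=x$. At this point all the $X_a$ vanish and $Y_i=-z_i$. So $z^TCz=0$ whenever $z^Tz=0$, which forces $C$ to be scalar.

*Step 2: the map $v\mapsto[Y_v]$ is an isomorphism from $\operatorname{Im}\mathbb H\cong\mathfrak{su}(2)$ onto the Lie algebra*
$$\mathfrak n=\{[Y]\in\mathcal A^1(\mathcal F):Yf=0\}.$$

The map preserves brackets. The linear part at $0$ of a section of $\mathcal F$ is some $X_w$, and $Y_v=X_w$ forces $v=w=0$. So the map is injective.

Let $[Y]\in\mathfrak n$. By Lemma 2.2, we may assume that $Y(\gamma x)=\gamma Y(x)$ for all unit quaternions $\gamma$. On the real axis, $Y$ is then an odd smooth function, and its values are imaginary because $Yf=0$. By Whitney's theorem on even functions, $Y(t)=t\,w(t^2)$ for a smooth $w:\mathbb R\to\operatorname{Im}\mathbb H$. Equivariance gives $Y(x)=x\,w(r^2)$.

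Write $w(s)=w(0)+s\,w_1(s)$. Then
$$Y(x)-Y_{w(0)}(x)=\big(x\,w_1(r^2)\,\bar x\big)\,x .$$
The factor in parentheses is smooth and imaginary, so this field belongs to $\mathcal F$. This proves surjectivity.

*Step 3: necessity.* A Riemannian Morita equivalence gives a graded Poisson automorphism $\Theta$ of $\mathcal A(\mathcal F)$ with $\Theta[g_A^{-1}]=[g_{A'}^{-1}]$. By [NS1, Theorem 1], the equivalence induces an isometry of $[0,\infty)$ onto itself. This must be the identity, so $\Theta f=f$.

For every $A$,
$$\{g_A^{-1},f\}=2E,\qquad\{E,g_A^{-1}\}=-2g_0^{-1}.$$
The first identity shows that $\Theta$ fixes $[E]$, and the second then shows that it fixes $[g_0^{-1}]$. Hence $\Theta[A(Y)]=[A'(Y)]$.

Since $\Theta f=f$, the map $\Theta$ restricts to an automorphism of $\mathfrak n$. By Step 2, this automorphism is a rotation $R\in SO(3)$. Multiplicativity of $\Theta$ gives $(RAR^T-A')(Y)\equiv0$. By Step 1, $RAR^T-A'$ is scalar.

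*Step 4: sufficiency.* If the traceless parts have the same eigenvalues, then $RAR^T-A'$ is scalar for some $R\in SO(3)$. Right multiplication by a suitable unit quaternion preserves $\mathcal F$ and $g_0$, and rotates the $Y_i$ by $R$. By Step 1, it carries $[g_A^{-1}]$ to $[g_{A'}^{-1}]$. Theorem A now gives a Riemannian Morita equivalence. $\square$
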